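\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ci}{\mathcal C^{\infty}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\ffb}{\mathrm{ff_b}}
\newcommand{\ffc}{\mathrm{ff_c}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\Qi}{Q^{\mathrm{int}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}

\title[The Dirac resolvent on degenerating surfaces]{A direct construction of the Dirac resolvent on degenerating Riemannian surfaces}
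\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anghel proved that if closed geodesics of a compact spin surface are pinched, and the spin structure is non-trivial along each of them, then the resolvents of the Dirac operators form a single cusp-surgery pseudodifferential operator. We give a short proof which uses only the definition of such operators. On the collar, the classical symbol recursion for a parametrix is a power series in one small quantity. A single Borel summation therefore leaves an error which is both smoothing and rapidly vanishing at the cusps, and a finite-rank correction allows us to remove it. The smoothness of the spectral projectors follows. The recursion also shows that the trace of the relative resolvent is smooth in the pinching parameter, with no logarithmic term.
\end{abstract}

\maketitle

\section{Introduction}

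\subsection*{Context and motivation}
Let $X$ be a closed oriented surface and $\gamma\subset X$ a finite union of disjoint simple closed curves. A \emph{pinching process} along $\gamma$ is a smooth family $(g_t)_{0\le t\le1}$ of metrics on $X\setminus\gamma$ which, on a fixed collar of each component of $\gamma$, is given by
\begin{equation}\label{metric}
g_t=\frac{dx^2}{\rho^2}+\rho^2dy^2,\qquad \rho:=\sqrt{x^2+t^2},\qquad |x|\le\delta,\quad y\in\RR/2\pi\ZZ .
\end{equation}
For $t>0$ this is a metric on $X$, while $g_0$ is complete and has two cusps for each component of $\gamma$. Nothing is assumed about the curvature outside the collars. We fix a spin structure which is \emph{non-trivial along $\gamma$}, meaning that on each component the frame formed by the normal and tangent vectors does not lift to a closed loop. Let $D_t$ be the Dirac operator of $g_t$.

Under this condition the spectrum of $D_0$ is discrete, by B\"ar \cite{Bar} for hyperbolic metrics and by Moroianu \cite{Mor} in general. For hyperbolic families, Pf\"affle \cite{Pf} obtained the convergence of the eigenvalues, and Stan \cite{Stan} that of the rescaled Selberg zeta function. Anghel \cite{A} then described the whole resolvent down to $t=0$: it belongs to a class $\Psi^{-1,-1,0}_{\cp}(X)$ of \emph{cusp-surgery operators}, whose kernels are conormal distributions on a blow-up of $[0,t_0]\times X^2$. These classes are a special case of those of Albin, Rochon and Sher \cite{ARS}. They have since been applied to the zeta function in \cite{AMS}.

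The proof in \cite{A} first develops a calculus. It requires a triple space with its \emph{b}-fibrations, a composition theorem and three multiplicative symbol maps, and it uses the inverse of $D_0-\lambda$ as an element of the cusp calculus. The more general construction in \cite{ARS} is of the same kind, and we know of no other proof. Our purpose is to prove the theorem without any of these tools.

\subsection*{Key analytic point}
Let $\tau,\eta$ be the variables dual to $x,y$, and put $\zeta=(\rho^2\tau,\eta)$. The principal symbol of $D_t$ has norm $|\zeta|/\rho$. The condition on the spin structure forces $\eta\in\frac12+\ZZ$, so $|\zeta|\ge\frac12$ and this symbol can be inverted at \emph{every} frequency that occurs. Each step of the usual parametrix recursion then gains a factor
\[ h=\rho/|\zeta| , \]
that is, one order of smoothing and one order of vanishing at the cusp simultaneously.

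\subsection*{Idea of the solution}
Call a kernel \emph{flat} if it is smooth on $[0,t_0]\times X\times X$ and vanishes to infinite order on $\{0\}\times\gamma\times X$ and on $\{0\}\times X\times\gamma$. Summing the series in $h$ gives a parametrix with flat error. A flat kernel is in particular a smooth family of compact operators on one fixed Hilbert space. We make it small by a finite-rank correction and remove it by a Neumann series. Apart from the definition of the classes, we use only the classical theory of pseudodifferential operators in a chart and the essential self-adjointness of Dirac operators on complete manifolds.

The individual techniques are not new. The role of the gap $|\eta|\ge\frac12$ was found by B\"ar \cite{Bar}. The recursion is the classical one \cite[\S18.1]{Hor}, and descriptions of cusp operators by local symbols appear in \cite{MN,MM}. Schulze \cite{Sch} glued collar and interior parametrices for the Laplacian on degenerating surfaces. Correcting a parametrix by a smoothing operator and inverting the remainder is standard; see \cite{Mel,AMS}. The passage from an entire parametrix to the spectral projectors is taken from \cite{A}. Our contribution is the observation that the classical recursion alone resolves the degeneration.

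\subsection*{Main results}
The first theorem, for $K$ a real point, is \cite[Theorem 1]{A}. The classes $\Psi_{\cp}$ are recalled in Definition \ref{class}.

\begin{theorem}\label{resolvent}
Consider a pinching process along $\gamma$ and a spin structure non-trivial along $\gamma$. For every compact set $K\subset\CC\setminus\Spec D_0$ there is $t_0>0$ such that $D_t-\lambda$ is invertible for all $\lambda\in K$ and $0\le t\le t_0$. The inverses are the restrictions at time $t$ of an operator
\[ R(\lambda)\in\Psi^{-1,-1,0}_{\cp}(X). \]
More precisely, $R(\lambda)=Q(\lambda)+G(\lambda)$, where $Q(\lambda)$ is the parametrix of Proposition \ref{parametrix}, which is entire in $\lambda$, and $G(\lambda)$ is a flat kernel depending continuously on $\lambda\in K$.
\end{theorem}

The next two statements contain \cite[Theorem 2 and Corollary 3]{A}.

\begin{theorem}\label{projectors}
Let $J\subset\RR$ be a compact interval whose endpoints are not in $\Spec D_0$. For $t$ in some interval $[0,t_1]$, the spectral projectors of $D_t$ onto $J$ are given by a flat kernel. In particular they form an element of $\Psi^{-\infty,-\infty,0}_{\cp}(X)$.
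\end{theorem}

\begin{corollary}\label{eigenvalues}
The number of eigenvalues of $D_t$ in $J$, counted with multiplicity, is finite and constant for small $t\ge0$. Listed in increasing order, they converge to those of $D_0$ as $t\to0$.
\end{corollary}

The explicit parametrix also gives a sharper result on traces. As in \cite{A}, the \emph{cusp-surgery trace} is the integral over the diagonal of the pointwise trace of the kernel, viewed as a function of $t$. For $t>0$ it is the operator trace.

\begin{theorem}\label{traces}
Let $f$ be a rational function without poles on $\Spec D_0$, such that $f(\lambda)=O(|\lambda|^{-m})$ at infinity for an integer $m\ge1$. For $t$ in some interval $[0,t_2]$, the operators $f(D_t)$ form an element of $\Psi^{-m,-m,0}_{\cp}(X)$. If $m\ge3$, its cusp-surgery trace belongs to $\Ci[0,t_2]$.
\end{theorem}

This applies to $R(\lambda)^m$ for $m\ge3$, and to the relative resolvent $(D_t^2-\lambda)^{-1}-(D_t^2-\lambda_0)^{-1}$. Thus the logarithmic terms allowed in \cite[Corollaries 5 and 6]{A} vanish. We do not reprove the general properties of the calculus established in \cite{A}, since none of them is needed here.

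\section{The Dirac operator on the collar}

We describe one collar; when $\gamma$ is disconnected, the constructions are made on each collar separately. A different period for $y$ would only change the lower bound $\frac12$ for the frequencies.

As in \cite{A}, the spinor bundles of the metrics $g_t$ are identified with one bundle $S\to X$ by the method of Bourguignon and Gauduchon \cite{BG}. On the collar this identification matches the orthonormal frames $(\rho\partial_x,\rho^{-1}\partial_y)$ at different times. Lifting these frames turns spinors into $\CC^2$-valued functions, which are \emph{antiperiodic} by our hypothesis: $u(x,y+2\pi)=-u(x,y)$. The Dirac operator of the warped product \eqref{metric} is
\begin{equation}\label{dirac}
D_t=c_1\Big(\rho\partial_x+\frac{x}{2\rho}\Big)+\frac1\rho\,c_2\partial_y,
\end{equation}
where $c_1,c_2$ are constant anticommuting matrices with $c_1^2=c_2^2=-1$. We write $D$ for the whole family.

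The area density of $g_t$ is $dx\,dy$ on the collar, so it is smooth on $[0,1]\times X$. All kernels are taken with respect to the area density $\mu$ of $g_0$, and $L^2$ means $L^2(X,S;\mu)$. Using the density of $g_t$ instead would multiply kernels by a smooth positive function, which affects none of the statements.

On a complete spin manifold the Dirac operator is essentially self-adjoint on compactly supported smooth spinors \cite[Theorem II.5.7]{LM}. Hence $\Ci_c(X\setminus\gamma,S)$ is a core for $D_0$, and every $u\in L^2$ with $D_0u\in L^2$ in the sense of distributions lies in the domain of $D_0$.

\section{The double space and flat kernels}

Let $I=[0,t_0]$, and denote points of $I\times X^2$ by $(t,z,z')$. Primed coordinates refer to $z'$, so that $\rho'=(x'^2+t^2)^{1/2}$. The \emph{double space} $X^2_{\cp}$ of \cite{ARS,A} is obtained from $I\times X^2$ by four blow-ups. The first centre is $\{t=x=x'=0\}$, and it creates a face $\ffb$. The next two are the lifts of $\{t=x=0\}$ and $\{t=x'=0\}$. The last is the intersection of $\ffb$ with the lift of $\{x=x'\}$, and it creates a face $\ffc$. The variables $y,y'$ are parameters throughout. Let $\tb$ be the lift of $\{t=0\}$, let $\Delta$ be the lift of the diagonal, and let $\rho_{\ffc}$ be a defining function for $\ffc$.

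\begin{definition}[\cite{A}]\label{class}
A kernel $k$ belongs to $\Psi^{m,\alpha,0}_{\cp}(X)$ if $\rho_{\ffc}^{\alpha+2}k$ is a classical conormal distribution of order $m$ on $X^2_{\cp}$ with respect to $\Delta$, is smooth up to $\ffc$ and $\tb$, and vanishes to infinite order at the other faces over $t=0$. Here the order is that of the symbol obtained by Fourier transform in the two variables normal to $\Delta$. The intersection of all these classes is $\Psi^{-\infty,-\infty,0}_{\cp}(X)$.
\end{definition}

We need only two charts. Put
\[ x=\rho\cos\theta,\qquad t=\rho\sin\theta,\qquad s=\frac{x-x'}{\rho},\qquad w=\frac{s}{\rho}=\frac{x-x'}{\rho^2}, \]
and let $p=(\rho,\theta)\in B:=[0,\delta]\times[0,\pi]$. After the first blow-up, $(\rho,\theta,s,y,y')$ are coordinates on the region $|s|<1$. The second and third centres do not meet this region, and the last centre is $\{\rho=s=0\}$. So the corresponding part of $X^2_{\cp}$ is covered by:
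\begin{itemize}
\item[(a)] the chart $(\rho,\theta,w,y,y')$, in which $\ffc=\{\rho=0\}$ and $\Delta=\{w=0,\ y=y'\}$;
\item[(b)] the chart $(|s|,\theta,|w|^{-1},y,y')$, for either sign of $w$, in which $\ffc=\{|s|=0\}$, $\ffb=\{|w|^{-1}=0\}$ and $\rho=|s|\cdot|w|^{-1}$.
\end{itemize}
In both charts $\tb=\{\sin\theta=0\}$. Since $|\rho-\rho'|\le|x-x'|$, we have
\begin{equation}\label{comparable}
\tfrac12\rho\le\rho'\le\tfrac32\rho\qquad\text{where }|s|\le\tfrac12 .
\end{equation}
On this set, each derivative of $\rho,\theta,s,w$ with respect to $(t,x,x')$ is bounded by a power of $\rho^{-1}$.

Extend $\rho$ to a smooth positive function outside the collars. A kernel which is smooth for $t>0$ extends to a flat kernel if and only if
\begin{equation}\label{flat}
\text{each of its derivatives in $(t,z,z')$ is } O\big((\rho\rho')^N\big)\text{ for every }N .
\end{equation}
Necessity is Taylor's formula, and sufficiency holds because a function with bounded derivatives of all orders extends smoothly to $t=0$. Flat kernels form a closed subspace of the smooth kernels, and we give them the $\Ci$ topology.

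A flat kernel lifts smoothly to $X^2_{\cp}$. All the faces created by the blow-ups lie over $\{\rho\rho'=0\}$, so by \eqref{flat} the lift vanishes there to infinite order. Therefore \emph{flat kernels belong to $\Psi^{-\infty,-\infty,0}_{\cp}(X)$.}

\section{Quantization on the collar}

For $\zeta=(\xi,\eta)\in\RR^2\setminus\{0\}$ put $\omega=\zeta/|\zeta|$ and $h=\rho/|\zeta|$. For $j\ge0$, let $\Ss^j$ be the space of matrix-valued functions
\[ a(p,\zeta)=h^j\,b(p,\omega,h),\qquad b\in\Ci\big(B\times S^1\times[0,\infty)\big). \]
Fix a smooth function $\kappa(\zeta)$ equal to $0$ for $|\zeta|\le\frac14$ and to $1$ for $|\zeta|\ge\frac12$. If $a\in\Ss^j$, then $\rho^{-j}\kappa a$ is a classical symbol of order $-j$ depending smoothly on $p\in B$. Let $\check a(p,w,v)$ be the inverse Fourier transform of $\kappa a$ in $\zeta$. Then $\rho^{-j}\check a$ is classical conormal of order $-j$ at $w=v=0$. We use the standard kernel estimates \cite[Ch.~VI, \S4]{Stein}, which hold uniformly in $p$. Away from the origin, $\rho^{-j}\check a$ is smooth and decreases rapidly in $(w,v)$ with all its derivatives. If $j\ge1$, then it and its $p$-derivatives are $O(|(w,v)|^{-1})$ near the origin.

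For $t>0$ and $u$ smooth, antiperiodic and compactly supported in $x$, define
\[ \Op(a)u(x,y)=\int_{\RR^2}\check a(p,w,v)\,u(x-\rho^2w,\,y-v)\,dw\,dv . \]
The kernel of this operator is
\begin{equation}\label{kernel}
k_a=\rho^{-2}\sum_{n\in\ZZ}(-1)^n\,\check a(p,\,w,\,y-y'+2\pi n).
\end{equation}
Such a $u$ is a superposition of the waves $e^{i(x\tau+y\eta)}$ with $\tau\in\RR$ and $\eta\in\frac12+\ZZ$. At these frequencies $\kappa=1$, so $\Op(a)$ multiplies each wave by $a(p,\rho^2\tau,\eta)$. \emph{This is the only place where the spin structure is used.} It follows that $\Op(1)=1$. Applying \eqref{dirac} to $e^{i(x\tau+y\eta)}a(p,\rho^2\tau,\eta)$ gives, for $a\in\Ss^1$,
\begin{equation}\label{action}
(D-\lambda)\Op(a)=\Op\big((\rho^{-1}\sigma+A)a\big),
\end{equation}
where
\[ \sigma(\zeta)=i(c_1\xi+c_2\eta),\qquad A=c_1\Big(\rho\partial_x+\cos\theta\,\big(2\xi\partial_\xi+\tfrac12\big)\Big)-\lambda . \]
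Since $\sigma^2=|\zeta|^2$, we have $\rho^{-1}\sigma=h^{-1}\sigma(\omega)$ and $\rho\sigma^{-1}=h\,\sigma(\omega)$. The vector field $\rho\partial_x=\cos\theta\,\rho\partial_\rho-\sin\theta\,\partial_\theta$ is smooth on $B$. Moreover $\rho\partial_xh=h\cos\theta$ and $\xi\partial_\xi h=-\omega_1^2h$, while $\xi\partial_\xi\omega$ is a smooth function of $\omega$. Hence
\begin{equation}\label{preserve}
A\text{ preserves }\Ss^j,\text{ and also its subspace }h^j\,\Ci(B\times S^1).
\end{equation}

We now cut off. Choose $\chi\in\Ci_c(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$, and $\psi\in\Ci_c(-\frac\delta4,\frac\delta4)$ equal to $1$ near $0$. Take $t_0\le\delta/4$ and let $T(a)$ be the operator with kernel
\[ \chi(s)\,k_a\,\psi(x'). \]
By \eqref{comparable} we have $\rho\le\delta/\sqrt2$ on its support, so it extends by zero to $I\times X^2$. Note that $T(1)=\psi$.

\begin{lemma}\label{collar}
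Let $a\in\Ss^j$ with $j\ge1$.
\begin{itemize}
\item[$i)$] $T(a)\in\Psi^{-j,-j,0}_{\cp}(X)$.
\item[$ii)$] If $a\in\Ss^N$ for every $N$, then $T(a)$ is flat.
\item[$iii)$] $(D-\lambda)T(a)-T\big((\rho^{-1}\sigma+A)a\big)$ is flat.
\item[$iv)$] If $H$ is flat, then so is the composition $T(a)H$.
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ Near $y=y'$, the terms of \eqref{kernel} with $n\ne0$ have a smooth sum. So in chart (a) the kernel $\rho^{2-j}k_a$ is classical conormal of order $-j$ with respect to $\Delta$, smoothly up to the boundary. For large $|w|$ it is a smooth function of $(p,w,y,y')$ which decreases rapidly in $w$ with all derivatives. In chart (b) it is therefore smooth and vanishes to infinite order at $\ffb$, and this remains true if $\rho^{2-j}$ is replaced by $|s|^{2-j}$. The cut-offs are smooth on $X^2_{\cp}$ and keep the support inside the two charts.

$ii)$ Now $\check a$ is smooth, and all its derivatives in $(p,w,v)$ are $O\big(\rho^N(1+|w|+|v|)^{-N}\big)$ for every $N$. Passing to derivatives in $(t,z,z')$ costs only powers of $\rho^{-1}$, and $\rho\le2\rho'$ on the support. This gives \eqref{flat}.

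$iii)$ By \eqref{action}, the difference has the kernel $c_1\rho\,\partial_x(\chi(s))\,k_a\,\psi(x')$. On its support $|w|\ge1/(4\rho)$, so all derivatives of $k_a$ are $O(\rho^N)$ for every $N$. We conclude as in $ii)$.

$iv)$ For $z=(x,y)$, the kernel of $T(a)H$ is
\[ \int_{\RR^2}\check a(p,w,v)\,\chi(\rho w)\,\psi(x-\rho^2w)\,H\big(t,(x-\rho^2w,\,y-v),z'\big)\,dw\,dv . \]
Differentiating the integrand in $(t,z,z')$ produces $p$-derivatives of $\check a$, derivatives of $H$ and of the cut-offs, and powers of $w$ and $\rho^{-1}$. By \eqref{comparable}, $H$ is evaluated only at points with $|(t,x-\rho^2w)|\le\frac32\rho$, so its derivatives there are $O((\rho\rho')^N)$ for every $N$. Each derivative of the integrand is thus bounded by $(\rho\rho')^N$ times an integrable function of $(w,v)$, and \eqref{flat} follows.
\end{proof}

Each constant in this proof is controlled by finitely many derivatives of $b$ and $H$. So these operations preserve continuous or holomorphic dependence on a parameter.

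\section{The construction of the parametrix}

\begin{proposition}\label{parametrix}
There are $Q(\lambda)\in\Psi^{-1,-1,0}_{\cp}(X)$ and flat kernels $E(\lambda)$, both entire in $\lambda$, such that
\[ (D-\lambda)Q(\lambda)=1-E(\lambda). \]
If $H$ is flat, then so is $Q(\lambda)H$.
\end{proposition}

\begin{proof}
\emph{The collar.} Define
\begin{equation}\label{recursion}
q_1=\rho\sigma^{-1},\qquad q_{j+1}=-\rho\sigma^{-1}Aq_j .
\end{equation}
By \eqref{preserve}, $q_j=h^jb_j(p,\omega)$, where $b_j$ is smooth and is a polynomial in $\lambda$ of degree less than $j$. We sum these terms by Borel's method. Take $\phi\in\Ci_c(\RR)$ equal to $1$ near $0$ and set
\[ q=\sum_{j\ge1}\phi(h/\varepsilon_j)\,h^j\,b_j(p,\omega). \]
Here $\varepsilon_j$ is so small that the $j$-th term, as a function of $(p,\omega,h)$, has $\mathcal C^{j-1}$ norm at most $2^{-j}$ for $|\lambda|\le j$. Then $q\in\Ss^1$ is entire in $\lambda$, and $q-\sum_{j\le N}q_j\in\Ss^{N+1}$ for every $N$. The recursion makes the following sum telescope:
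\[ (\rho^{-1}\sigma+A)\sum_{j\le N}q_j=1+Aq_N . \]
Therefore $(\rho^{-1}\sigma+A)q-1\in\Ss^N$ for every $N$. By Lemma \ref{collar} $ii)$ and $iii)$, the operator $(D-\lambda)T(q)-\psi$ is flat.

\emph{The interior.} Here we take the classical parametrix \cite[\S18.1]{Hor}, which we recall in order to follow the parameters. Write $1-\psi$ as a finite sum of smooth functions $\psi_i$, each compactly supported in a chart of $X\setminus\gamma$ over which $S$ is trivial. Let $\tilde\psi_i$ be compactly supported in the same chart and equal to $1$ near the support of $\psi_i$. In that chart, run \eqref{recursion} with the principal symbol of $D_t$ in place of $\rho^{-1}\sigma$, and with $D_t-\lambda$, acting in the base variable, in place of $A$. Sum as above, with $h=1/|\zeta|$, and multiply by $\kappa$. The result is a classical symbol $q^i$ of order $-1$, smooth in $t$ and entire in $\lambda$. Its term of degree $-j$ is a polynomial in $\lambda$ of degree less than $j$. With the usual left quantization, put
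\[ \Qi=\sum_i\tilde\psi_i\,q^i(z,-i\partial_z)\,\psi_i . \]
Then $(D-\lambda)\Qi-(1-\psi)$ has a smooth kernel. This kernel and that of $\Qi$ are supported in a fixed compact subset of $(X\setminus\gamma)^2$. Hence the former is flat, and $\Qi\in\Psi^{-1,-1,0}_{\cp}(X)$.

If $H$ is flat, then $\Qi H$ is smooth and vanishes for $z$ near $\gamma$. Each of its derivatives at $(t,z,z')$ is bounded by the suprema over $X$ of finitely many derivatives of $H$ at $(t,\cdot,z')$, so it is $O(\rho'^N)$. Thus $\Qi H$ is flat.

By Lemma \ref{collar} $i)$ and $iv)$, the operator $Q=T(q)+\Qi$ has all the required properties.
\end{proof}

\section{The family of resolvents}

\begin{proof}[Proof of Theorem \ref{resolvent}]
Fix $\lambda_1\in K$. Since $\Ci_c(X\setminus\gamma,S)$ is a core for $D_0$ and $\lambda_1\notin\Spec D_0$, its image under $D_0-\lambda_1$ is dense in $L^2$. The operator $E_0(\lambda_1)$, the value of $E(\lambda_1)$ at $t=0$, has a smooth kernel and so is a norm limit of finite-rank operators. Consequently there are finitely many $u_i,u_i'\in\Ci_c(X\setminus\gamma,S)$ such that $F=\sum_i\langle\,\cdot\,,u_i'\rangle u_i$ satisfies
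\[ \|E_0(\lambda_1)-(D_0-\lambda_1)F\|<\tfrac12 . \]
The kernels $F$ and $E':=E(\lambda)-(D-\lambda)F$ are flat, and
\[ (D-\lambda)(Q+F)=1-E' . \]
By continuity, $\|E'_t\|<\frac12$ for $t$ in some interval $[0,t_0]$ and $\lambda$ in a neighbourhood of $\lambda_1$. For these values $(1-E'_t)^{-1}$ exists, and in operator norm it is smooth in $t$ and holomorphic in $\lambda$. Write
\[ (1-E')^{-1}=1+H,\qquad H=E'+E'(1-E')^{-1}E' . \]
The kernel of the last term is the pairing of $E'(t,z,\cdot)$ with $(1-E'_t)^{-1}E'(t,\cdot,z')$. These are smooth $L^2$-valued functions of $(t,z)$ and of $(t,z')$, vanishing to infinite order on $\{0\}\times\gamma$. So $H$ is flat. By Proposition \ref{parametrix},
\[ R:=(Q+F)(1+H)=Q+G,\qquad\text{where } G=QH+F+FH\text{ is flat.} \]
Hence $R\in\Psi^{-1,-1,0}_{\cp}(X)$, and $(D_t-\lambda)R_t=1$ on smooth spinors for $0<t\le t_0$.

It remains to identify $R_t$ with the inverse. For $t>0$ the operator $D_t$ is self-adjoint with discrete spectrum, and we have shown that $D_t-\lambda$ has dense range. So $\lambda\notin\Spec D_t$ and $R_t=(D_t-\lambda)^{-1}$.

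For $t=0$, let $u\in\Ci_c(X\setminus\gamma,S)$. Over $X\setminus\gamma$ the family $R_t$ is smooth down to $t=0$, so $(D_0-\lambda)R_0u=u$. The spinor $Q_0u$ has compact support in $X\setminus\gamma$ by \eqref{comparable}, and $G_0u$ is smooth on $X$. Thus $R_0u\in L^2$. It follows that $R_0u$ lies in the domain of $D_0$ and equals $(D_0-\lambda)^{-1}u$.

Finally, cover $K$ by finitely many of the neighbourhoods used above and take the smallest $t_0$. The kernels $G$ are holomorphic in $\lambda$ on each neighbourhood. They agree on overlaps, since $G_t=(D_t-\lambda)^{-1}-Q_t$.
\end{proof}

\section{The convergence of the spectral projectors}

\begin{proof}[Proof of Theorem \ref{projectors}]
Apply Theorem \ref{resolvent} to the circle $K$ with diameter $J$. The integral of the entire function $Q(\lambda)$ over $K$ vanishes, so for small $t\ge0$ the spectral projector is
\[ P_t=-\frac1{2\pi i}\oint_KR_t(\lambda)\,d\lambda=-\frac1{2\pi i}\oint_KG_t(\lambda)\,d\lambda . \]
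The right-hand side is a flat kernel.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eigenvalues}]
A projector with a smooth kernel on $X^2$ has finite rank, equal to its trace. The trace of $P_t$ is continuous in $t\geq0$, so the rank is constant. To obtain convergence, apply the same argument to an arbitrarily short interval around each of the finitely many eigenvalues of $D_0$ in $J$.
\end{proof}

\section{Traces of resolvents}

\begin{proof}[Proof of Theorem \ref{traces}]
Let $K$ be a union of small disjoint closed discs around the poles of $f$, disjoint from $\Spec D_0$. By Theorem \ref{resolvent} and the residue theorem, for small $t\ge0$,
\[ f(D_t)=\frac1{2\pi i}\oint_{\partial K}f(\lambda)\big(T(q)+\Qi+G\big)_t\,d\lambda . \]
The decay of $f$ gives $\oint_{\partial K}f(\lambda)\lambda^d\,d\lambda=0$ for $0\le d\le m-2$. So the integration removes the terms of the recursion with $j<m$, both on the collar and in the interior. Hence $f(D)$ is the sum of three terms: an operator $T(a)$ with $a=\frac1{2\pi i}\oint fq\,d\lambda\in\Ss^m$, a smooth family of order $-m$ supported away from $\gamma$, and a flat kernel. By Lemma \ref{collar} $i)$, it lies in $\Psi^{-m,-m,0}_{\cp}(X)$.

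Let $m\ge3$. The last two terms restrict to smooth sections on the diagonal $I\times X$. The pointwise trace of $T(a)$ on the diagonal is
\begin{equation}\label{diagonal}
\frac{\psi(x)}{4\pi^2}\sum_{\eta\in\frac12+\ZZ}\ \int_\RR\rho^{-2}\tr a(p,\xi,\eta)\,d\xi ,
\end{equation}
and it suffices to show that this is smooth in $(t,x)$. Rewrite \eqref{recursion} as
\[ q_{j+1}=-\sigma^{-1}c_1\Big(\rho^2\partial_x+x\big(2\xi\partial_\xi+\tfrac12\big)\Big)q_j+\lambda\rho\,\sigma^{-1}q_j . \]
Since $\rho^2\partial_x(\rho^nr)=\rho^n(nx+\rho^2\partial_x)r$, induction on $j$ gives
\[ q_j=\sum_{d=0}^{j-1}\lambda^d\rho^{d+1}r_{j,d}, \]
where $r_{j,d}$ is a polynomial in $(t,x)$. Its coefficients are homogeneous of degree $-j$ in $\zeta$ and have the parity of $d+1$ in the Clifford algebra generated by $c_1,c_2$. Odd elements of this algebra are traceless, so only odd $d$ contribute to $\tr q_j$. Therefore $\rho^{-2}\tr q_j$ is a \emph{polynomial} in $(t,x)$.

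It follows that, for any $N\ge m$, the terms $q_m,\dots,q_N$ contribute to \eqref{diagonal} a polynomial times $\psi$. The remainder of $a$ lies in $\Ss^{N+1}$ and contributes an element of $\psi\,\rho^{N-1}\Ci(B)$, which is of class $\mathcal C^{N-2}$ in $(t,x)$. Since $N$ is arbitrary, \eqref{diagonal} is smooth.
\end{proof}

\end{document}
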